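\documentclass[11pt,a4paper]{article}
\usepackage{times}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}

\def\Equation#1. {\medbreak{\bfseries\itshape Equation~#1.}\enspace\ignorespaces}
\def\Step#1. {\medbreak{\itshape Step~#1.}\enspace\ignorespaces}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Necessity and completeness of the functional constraints method\\
for nonlinear delay partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study analytic generalized separable solutions
$u=\sum_{n=1}^N\varphi_n(x)\psi_n(t)$, with any number of terms, of the delay
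reaction--diffusion equations
$$
u_t=ku_{xx}+F_0(u,w)+\sum_{j=1}^sF_j(u,w)H_j\bigl(z(u,w)\bigr),
$$
where $w=u(x,t-\tau)$ and the $H_j$ are arbitrary functions. For generic $H_j$
we prove that the functional constraints of Polyanin and Zhurov are necessary:
on every solution that involves the $H_j$, the argument $z$ depends on $x$ alone
or on $t$ alone. We then find all equations with at least two independent
arbitrary functions that have such solutions, and all these solutions, setting
aside only those on which $z$ is a $\tau$-periodic function of~$t$. Besides the
known equations with $z=u-aw$, there are exactly five families. The known case
$z=u^2+w^2$ is a single member of one of them. Three independent arbitrary
functions never occur. For one arbitrary function and a constraint $z=p(x)$, we
determine all possible arguments and multipliers. The necessity theorem and the
new solutions carry over to equations of higher order, including delay
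Klein--Gordon equations.

\medskip\noindent\textbf{Keywords:} delay reaction--diffusion equations; exact
solutions; generalized separable solutions; functional constraints;
classification; generic functions
\end{abstract}

\section{Introduction}

Reaction--diffusion equations with a delayed source,
\begin{equation}
u_t=ku_{xx}+F(u,w),\qquad w=u(x,t-\tau),\qquad k,\tau>0,
\label{e:rd}
\end{equation}
are basic models in population dynamics, epidemiology, and control theory
\cite{wu,book}. For a general $F$, the only known exact solutions are traveling
waves. The equations with additional Lie symmetries were classified by Meleshko
and Moyo~\cite{mel}.

Polyanin and Zhurov \cite{pz13,pz14a} obtained many more solutions in the class
\begin{equation}
u_t=ku_{xx}+uf(z)+wg(z)+h(z),\qquad z=z(u,w).
\label{e:pz}
\end{equation}
They looked for generalized separable solutions
\begin{equation}
u=\sum_{n=1}^N\varphi_n(x)\psi_n(t)
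\label{e:gs}
\end{equation}
that obey a functional constraint of the first or second kind,
\begin{equation}
z(u,w)=p(x)\qquad\text{or}\qquad z(u,w)=q(t).
\label{e:fc}
\end{equation}
The equations of \cite{pz13} with two independent arbitrary functions have
$z=u-aw$, $a\ne0$, or $z=u^2+w^2$.

This method and related ones were later applied to functional separable
solutions \cite{pz14b}, variable coefficients \cite{aib}, proportional and
general variable delays \cite{ps21,pol24}, and delay Schr\"odinger equations
\cite{pk25}; see also the monograph \cite{book}. These studies give sufficient
conditions: an argument $z$ is chosen and a solution is verified. To our
knowledge, none of them shows that a constraint is needed, or determines which
arguments can occur.

We address both questions for the wider class
\begin{equation}
u_t=ku_{xx}+F_0(u,w)+\sum_{j=1}^sF_j(u,w)H_j(z),\qquad z=z(u,w).
\label{e:main}
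\end{equation}
Here $z\not\equiv\text{const}$ and $F_0,\dots,F_s$ are given real analytic
functions on a connected open set $\Omega\subset\R^2$, and $H_1,\dots,H_s$ are
the arbitrary functions. Section~2 derives the constraints (\ref{e:fc}) from
(\ref{e:gs}). Section~3 constructs five families of equations with two arbitrary
functions. Section~4 contains the main result, Theorem~\ref{t:class}: together
with $z=u-aw$, these families exhaust the possibilities. In particular, the
form (\ref{e:pz}) is itself forced. Section~5 deals with one arbitrary function.

A \emph{solution} will mean a real analytic function on $I\times J$, where $I$
and $J$ are open intervals and $J$ is longer than $3\tau$, such that
$U=(u,w)$ lies in $\Omega$ and (\ref{e:main}) holds for $t\in J'=J\cap(J+\tau)$.
We put $J''=J\cap(J+2\tau)$. A solution is called

(i)\enspace \emph{proper} if it has the form (\ref{e:gs}), $u_x\not\equiv0$,
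$u_t\not\equiv0$, and not all of $F_1,\dots,F_s$ vanish identically on it
(otherwise the arbitrary functions drop out);

(ii)\enspace \emph{resonant} if $z(u,w)$ is independent of $x$ and
$\tau$-periodic in $t$, for example constant.

\begin{remark}
Solutions with constant $z$ and $u_x\not\equiv0$ are easy to describe. Locally
$w=W(u)$ and $u(x,t-2\tau)=\widetilde W(u)$, and the equations for $u$ and $w$ give
$kW''u_x^2=W'F(u,W)-F(W,\widetilde W)$. If $W''\not\equiv0$, then $u_x$ and $u_t$
are functions of $u$, and $u_{xt}=u_{tx}$ makes their ratio constant. So the
solution is a traveling wave, or else $(u,w)$ stays on a straight line.
\end{remark}

\section{General description of the approach. Necessity of functional constraints}

One cannot simply equate the coefficients of the $H_j$ to zero, because the
solution, its domain, and the number $N$ may all depend on the $H_j$. We justify
such splitting for generic functions. The notion of genericity is adapted from
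the strongly transcendental functions of \cite{legal,jkls}.

Let $\mathcal A$ be the smallest family of real analytic functions on open
subsets of the spaces $\R^d$ with the following properties. It contains
$z,F_0,\dots,F_s$, the polynomials with rational coefficients, and the reciprocal
function. It is closed under composition, partial differentiation, restriction
to boxes with rational vertices, and inversion of analytic diffeomorphisms. This
family is countable and does not depend on the $H_j$. A member of $\mathcal A$
with some of its variables fixed at real values is called a \emph{standard
function}.

Let $\mathcal H$ be the space of real entire functions, with locally uniform
convergence in $\mathbb C$. We call $H=(H_1,\dots,H_s)\in\mathcal H^s$
\emph{generic} if, for all $m\ge1$, $r\ge0$, and distinct real
$\zeta_1,\dots,\zeta_m$, the point
\begin{equation}
\bigl(\zeta_i,\ H_j^{(l)}(\zeta_i)\bigr),\qquad
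1\le i\le m,\quad 1\le j\le s,\quad 0\le l\le r,
\label{e:jet}
\end{equation}
is not a value of any map of fewer than $sm(r+1)$ variables with components
in~$\mathcal A$.

\begin{lem}
The nongeneric $H$ form a set of the first Baire category in $\mathcal H^s$.
\end{lem}

\begin{proof}
Fix such a map $\Psi$ and a compact set $C$ in its domain on which the components
$\zeta_i$ are distinct. The $H$ for which some point (\ref{e:jet}) lies in
$\Psi(C)$ form a closed set. Take any $H$ and any $s$-tuple $Q$ of polynomials of
degree less than $m(r+1)$. If $H+Q$ belongs to this set, Hermite interpolation
gives $Q$ as the value of a fixed smooth map at a point of $C$. Such $Q$ have
measure zero in $\R^{sm(r+1)}$, so the closed set has no interior. Countably many
pairs $(\Psi,C)$ suffice.
\end{proof}

Thus a necessary condition proved for generic $H$ applies to every construction
that works for arbitrary $H$, or even for a nonempty open set of~$H$.

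\begin{thm}[necessity of the constraints]\label{t:nec}
If $H$ is generic, every proper solution of (\ref{e:main}) satisfies one of the
constraints (\ref{e:fc}).
\end{thm}

\begin{proof}
Let $Z(x,t)=z(u,w)$, and suppose that $Z_x\not\equiv0$ and $Z_t\not\equiv0$.
We may assume that $F_1(u,w)\not\equiv0$. For $(i,l)\ne(i',l')$, the difference
$Z(x_i,t_l)-Z(x_{i'},t_{l'})$ is a nonzero analytic function of
$x_1,\dots,x_M,t_1,\dots,t_M$. Hence there is an $M\times M$ grid on which
$F_1\ne0$ and the $M^2$ values $\zeta_{il}=Z(x_i,t_l)$ are distinct.

Solve (\ref{e:main}) for $H_1$ at the grid points. All $\zeta_{il}$ and
$H_1(\zeta_{il})$ are then values of functions from $\mathcal A$ whose variables
are $k$, the $5NM$ numbers
$$
\varphi_n(x_i),\quad\varphi_n''(x_i),\quad\psi_n(t_l),\quad\psi_n'(t_l),\quad
\psi_n(t_l-\tau),
$$
and the $(s-1)M^2$ numbers $H_j(\zeta_{il})$, $j\ge2$. For large $M$ there are
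fewer than $sM^2$ variables. This contradicts genericity with $m=M^2$, $r=0$.
\end{proof}

Next, consider an analytic trajectory of a finite-dimensional system
\begin{equation}
y'=D_0(y)+\sum_{j=1}^sH_j(P(y))D_j(y),
\label{e:sys}
\end{equation}
where the function $P$ and the vector fields $D_j$ are standard and $P$ is not
constant on the trajectory. Near a point of the trajectory, let $\cI$ be the set
of standard functions vanishing on the trajectory, and let $\fg$ be the set of
standard vector fields that map $\cI$ into itself. The set $\fg$ is closed under
sums, commutators, and multiplication by standard functions.

\begin{lem}[splitting]\label{l:split}
Let $H$ be generic. If $R_0,\dots,R_s$ are standard and
$R_0+\sum_jH_j(P)R_j=0$ on the trajectory, then every $R_j$ is in $\cI$.
Consequently $D_0,\dots,D_s\in\fg$.
\end{lem}

\begin{proof}
Suppose, say, that $R_1\ne0$ at a point of the trajectory where $P$ has nonzero
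derivative. Then $H_1$ is a standard function of $y,H_2,\dots,H_s$. Differentiate
this relation $r$ times with respect to $P$, using (\ref{e:sys}). The point
(\ref{e:jet}) with $m=1$ is thereby expressed through $c+(s-1)(r+1)$ variables,
where $c$ counts the components of $y$ and the fixed constants and does not
depend on~$r$. This is impossible for large $r$. So $R_1,\dots,R_s$ are in $\cI$,
and hence so is $R_0$. For the last claim, differentiate any $R\in\cI$ along the
trajectory.
\end{proof}

\section{Equations with two arbitrary functions of a nonlinear argument}

Let $\cP$ be the affine plane of solutions of
\begin{equation}
Y''+\alpha Y'+\beta Y=\gamma,\qquad(\beta,\gamma)\ne(0,0),
\label{e:ode}
\end{equation}
and let $\cP_0$ be the space of solutions of the homogeneous equation. Assume that
$Y\mapsto(Y(0),Y(-\tau))$ is a bijection from $\cP$ onto the $(u,w)$-plane. This
fails only when the characteristic roots differ by a nonzero multiple of
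$2\pi i/\tau$. Time translation then defines an affine flow in the plane, with
orbits $(Y(t),Y(t-\tau))$. Denote its generator by
$X=X_1\partial_u+X_2\partial_w$.

\begin{thm}\label{t:new}
Suppose that
\begin{equation}
Xz=0,\qquad X^2F+\alpha XF+\beta F=0.
\label{e:XF}
\end{equation}
Let $Y_*\in\cP$, and let $Y_1,Y_2$ be a basis of $\cP_0$. Then the substitution
\begin{equation}
u=Y_*(t)+\varphi(x)Y_1(t)+\psi(x)Y_2(t)
\label{e:ans}
\end{equation}
gives $z=p(x)$ and reduces (\ref{e:rd}) to two ordinary differential equations
solved for $\varphi''$ and $\psi''$. The second condition in (\ref{e:XF}) holds for
$F=f(z)X_1+g(z)X_2$ with arbitrary $f$ and~$g$.
\end{thm}

\begin{proof}
For fixed $x$, the point $(u,w)$ runs along an orbit of $X$. Thus $z$ is constant
and $F(u,w)\in\cP_0$. Also $u_t,u_{xx}\in\cP_0$, and it remains to compare the
coefficients of $Y_1$ and $Y_2$. On an orbit, $X_1$ and $X_2$ equal $Y'(t)$ and
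$Y'(t-\tau)$, which lie in $\cP_0$. This proves the last claim.
\end{proof}

On a curved orbit, $Y'(t)$ and $Y'(t-\tau)$ form a basis of $\cP_0$. So
$f(z)X_1+g(z)X_2$ is the general solution of (\ref{e:XF}) near any point of such
an orbit where $dz\ne0$.

There are five cases. If $\beta\ne0$, a shift of $u$ by a constant makes
$\gamma=0$, and the roots are real and distinct, double, or complex. If
$\beta=0$, then $\gamma\ne0$ and either one root or both are zero. Below, $X_1$
and $X_2$ are replaced by a convenient basis of their span. In the determining
equations, $f$ and $g$ are evaluated at $p(x)=z(u(x,0),u(x,-\tau))$.

\Equation 1. For distinct nonzero real roots $\lambda,\mu$, put
$a=e^{\lambda\tau}$ and $b=e^{\mu\tau}$. The equation is
$$
u_t=ku_{xx}+uf(z)+wg(z),\qquad z=\ln b\,\ln|u-bw|-\ln a\,\ln|u-aw|.
$$
For $u=\varphi e^{\lambda t}+\psi e^{\mu t}$ we have
$u-bw=(1-b/a)\varphi e^{\lambda t}$ and $u-aw=(1-a/b)\psi e^{\mu t}$, so that
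$z_t=0$. The determining equations are
$$
k\varphi''+(f+g/a-\lambda)\varphi=0,\qquad k\psi''+(f+g/b-\mu)\psi=0.
$$
If $ab=1$, one may take $z=u^2-(a+a^{-1})uw+w^2$ instead.

\Equation 2. For a double root $\lambda\ne0$, put $a=e^{\lambda\tau}$. The
equation is
$$
u_t=ku_{xx}+uf(z)+wg(z),\qquad z=\ln|u-aw|-\frac{u\ln a}{u-aw}.
$$
Here $u=(\varphi+t\psi)e^{\lambda t}$, $u-aw=\tau\psi e^{\lambda t}$, and
$$
k\varphi''+(f+g/a-\lambda)\varphi=(1+\tau g/a)\psi,\qquad
k\psi''+(f+g/a-\lambda)\psi=0.
$$

\Equation 3. For complex roots $\lambda,\bar\lambda$, put
$\omega=\operatorname{Im}\lambda$, where $\sin\omega\tau\ne0$, and
$a=e^{\lambda\tau}$. The equation is
$$
u_t=ku_{xx}+uf(z)+wg(z),\qquad
z=\operatorname{Im}\bigl[\bar\lambda\ln(u-\bar aw)\bigr].
$$
Here $u=\operatorname{Re}[\Phi(x)e^{\lambda t}]$ with complex $\Phi$,
$u-\bar aw=\frac12(1-\bar a/a)\Phi e^{\lambda t}$, and
$$
k\Phi''+(f+g/a-\lambda)\Phi=0.
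$$

3.1.\enspace If $\operatorname{Re}\lambda\ne0$, the level curves of $z$ are
spirals. One works either between two of them or with functions $f,g$ of period
$2\pi\operatorname{Re}\lambda$.

3.2.\enspace If $\operatorname{Re}\lambda=0$, one may take
$z=u^2-2uw\cos\omega\tau+w^2$. The case $\cos\omega\tau=0$ is Equation~8
of~\cite{pz13}. As an example, let $f=c_1+c_2z$ and $g=-\omega/\sin\omega\tau$,
with $c_2>0$ and $c_1<\omega\cot\omega\tau$. The resulting cubic equation has the
localized time-periodic solution
$$
u=\frac{A\cos\omega t}{\cosh\kappa x},\qquad
k\kappa^2=\omega\cot\omega\tau-c_1,\qquad
A^2=\frac{2k\kappa^2}{c_2\sin^2\omega\tau}.
$$

\Equation 4. For roots $\lambda\ne0$ and $0$, put $a=e^{\lambda\tau}$. With a
constant $d\ne0$, the equation is
$$
u_t=ku_{xx}+(u-w-d)f(z)+g(z),\qquad
z=\ln|u-w-d|-\frac{(u-aw)\ln a}{(1-a)d}.
$$
Here $u=\varphi e^{\lambda t}+\psi+(d/\tau)t$,
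$u-w-d=(1-1/a)\varphi e^{\lambda t}$, and
$$
k\varphi''+[(1-1/a)f-\lambda]\varphi=0,\qquad k\psi''+g=d/\tau.
$$

\Equation 5. For a double zero root, with a constant $d\ne0$, the equation is
$$
u_t=ku_{xx}+(u-w)f(z)+g(z),\qquad z=(u-w)^2-2d(u+w).
$$
Here $u=(d/\tau^2)t^2+t\varphi+\psi$, $z=\tau^2\varphi^2-4d\psi-d^2$, and
$$
k\varphi''+(2d/\tau)f=2d/\tau^2,\qquad k\psi''+(\tau\varphi-d)f+g=\varphi.
$$

\begin{remark}
Invariants of one-parameter affine groups are familiar as arguments of arbitrary
functions in the group classification of two-component systems without
delay~\cite{nik}. The idea of realizing a delay as a shift along the orbits of a
planar system goes back to Kaplan and Yorke~\cite{ky}.
\end{remark}

\section{Equations with two or more arbitrary functions: completeness of the list}

We say that $H_1$ and $H_2$ enter (\ref{e:main}) \emph{independently} if
$F_1\not\equiv0$ and the Jacobian of $z$ and $F_2/F_1$ is not identically zero.
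Otherwise the two terms locally merge into one.

\begin{thm}[classification]\label{t:class}
Let $H$ be generic, and let $H_1,H_2$ enter (\ref{e:main}) independently. If the
equation has a proper nonresonant solution $u$, then one of the following holds.

{\rm(i)}\enspace For some constant $a\ne0$, we have
$(a\partial_u+\partial_w)z=0$ and $(a\partial_u+\partial_w)^2F_j=0$,
$j=0,\dots,s$. The solution is a finite sum
\begin{equation}
u=\xi(x)+t\chi(x)+\operatorname{Re}\sum_n\Phi_n(x)e^{\lambda_nt},\qquad
e^{\lambda_n\tau}=a,
\label{e:lin}
\end{equation}
with $\chi=0$ unless $a=1$.

{\rm(ii)}\enspace For some $\alpha,\beta,\gamma$ as in Section~3, the function $z$
and each of $F_0,\dots,F_s$ satisfy (\ref{e:XF}). The solution has the form
(\ref{e:ans}).
\end{thm}

In case (i) the equation is locally (\ref{e:pz}) with $z=u-aw$, and (\ref{e:lin})
gives the solutions found for Equations 5--7 of \cite{pz13}. In case (ii) it is
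locally one of Equations 1--5 above, up to a shift of $u$ and a change of
argument $z\mapsto\zeta(z)$. So both cases occur.

\begin{proof}
By Theorem~\ref{t:nec}, $z(U)$ is a nonconstant function of just one of the
variables $x,t$. Thus $dz$ annihilates one of the vectors $U_x,U_t$ and not the
other, and the image of $U$ contains an open set. Every analytic identity in
$(u,w)$ that holds on the solution therefore holds on~$\Omega$.

On a finite-dimensional space of analytic functions of one variable, we use as
coordinates the values at finitely many points, called nodes. They can be chosen
in any subinterval. Every other value or derivative is a linear function of
these coordinates. Base points and nodes are always chosen off the zero sets of
the finitely many nonzero analytic functions involved.

\Step 1. \emph{Constraints of the second kind.}
Suppose that $z(U)=q(t)$, where $q$ is not $\tau$-periodic. Since
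$z_uu_x+z_ww_x=0$, neither $z_u$ nor $z_w$ is identically zero. We claim, for any
$s\ge1$, that
\begin{equation}
z_uF_j\ \text{ is independent of $x$ on the solution},\qquad j=1,\dots,s.
\label{e:second}
\end{equation}

Suppose that this fails for $j=1$. For $t$ in a small interval, put
$$
u_n=u(\cdot,t+n\tau)\in V=\operatorname{span}\{\varphi_1,\dots,\varphi_N\},\qquad
n=-1,0,1,2,
$$
and $q_n=z(u_n,u_{n-1})$ for $n=0,1,2$. Let $\Delta$ denote the difference of the
values at two points $x$, chosen so that $\Delta[(z_uF_1)(u_n,u_{n-1})]\ne0$ for
$n=1,2$. By the implicit function theorem, $u_{-1}$ is a standard function of
$u_0$ and $q_0$. Differentiate $\Delta z(u_n,u_{n-1})=0$ in $t$ and use
(\ref{e:main}). The two resulting relations can be solved successively for
$H_1(q_1)$ and $H_1(q_2)$.

Put $y=(u_0,u_1,u_2)$. Then $y'$, all $q_n$, and all $H_j(q_n)$ are standard
functions of $y$ and the following $3s-1$ functions of~$t$:
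$$
q_0;\qquad H_j(q_0),\ j\ge1;\qquad H_j(q_1),\ H_j(q_2),\ j\ge2.
$$
Applying $(q_n')^{-1}d/dt$ up to $r$ times, we express the point (\ref{e:jet}) at
$q_0,q_1,q_2$ through $c+(3s-1)(r+1)$ variables, with $c$ independent of~$r$. If
$q_0\not\equiv q_2$, these three numbers are distinct for a suitable $t$, and
genericity fails for large $r$.

If $q_0\equiv q_2$, then $q_0$ is a standard function of $y$, and the $2s-1$
functions $H_j(q_0)$, $j\ge1$, and $H_j(q_1)$, $j\ge2$, suffice. Genericity now
fails at the two points $q_0\ne q_1$. This proves (\ref{e:second}).

By (\ref{e:second}), $F_2/F_1$ is constant along the level curves of $z$, contrary
to independence. Hence $z(U)=p(x)$ with $p'\not\equiv0$.

\Step 2. \emph{Two directions that preserve the constraint.}
Let $E$ be the span of the functions $y(x)=u(x,\cdot)$ on $J$, and put $v=y'(x)$.
Writing (\ref{e:main}) at nodes in $J'$, we get
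$y''=b_0(y)+\sum_jH_j(p)b_j(y)$ with standard $E$-valued functions $b_j$. This is
a system (\ref{e:sys}) for $(y,v)$, with
$$
D_0=v\cdot\partial_y+b_0\cdot\partial_v,\qquad D_j=b_j\cdot\partial_v.
$$
Lemma~\ref{l:split}, applied to (\ref{e:main}) at any other $t\in J'$, shows that
on the trajectory
\begin{equation}
kb_0=u_t-F_0(u,w),\qquad kb_j=-F_j(u,w)\quad(j\ge1)
\label{e:b}
\end{equation}
for all $t\in J'$. In particular, we can work near a point $x$ where $p'\ne0$,
$u_t(x,\cdot)\not\equiv0$, and $b_1,b_2$ are linearly independent.

Let $R\in\cI$ depend on $y$ only. By induction, $D_0^nR$ equals
$d^nR(v,\dots,v)$ plus a polynomial in $v$ of degree at most $n-2$. For constants
$\sigma_1,\sigma_2$, put $b=\sigma_1b_1+\sigma_2b_2$ and
$D=b\cdot\partial_v\in\fg$. Then $\cI$ contains
$$
D^nD_0^nR=n!\,d^nR(b,\dots,b),\qquad
D^nD_0^{n+1}R=(n+1)!\,d^{n+1}R(v,b,\dots,b).
$$
Summing the Taylor series, we find that for small $\sigma=(\sigma_1,\sigma_2)$
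\begin{equation}
R(y+b)=0,\qquad dR(y+b)\,v=0\qquad\text{on the trajectory.}
\label{e:ext}
\end{equation}

Take for $R$ the difference of the values of $z(y(t),y(t-\tau))$ at two times.
For fixed $x$, define affine maps of the plane by
$$
g_t(\sigma)=U(x,t)+\sigma_1B_1(t)+\sigma_2B_2(t),\qquad
B_j(t)=\bigl(b_j(t),b_j(t-\tau)\bigr).
$$
Then (\ref{e:ext}) says that
\begin{equation}
z(g_t(\sigma))=:Q(\sigma)\quad\text{and}\quad dz(g_t(\sigma))\,U_x(x,t)
\quad\text{are independent of }t\in J'.
\label{e:inv}
\end{equation}

We now distinguish whether or not the expression
$z_{uu}z_w^2-2z_{uw}z_uz_w+z_{ww}z_u^2$ vanishes identically, that is, whether or
not all level curves of $z$ are straight.

\Step 3. \emph{Curved level curves.}
Choose $x$ so that the curve $U(x,\cdot)$ is not straight. Suppose that
$\det(B_1,B_2)\equiv0$. Then $B_2=r(t)B_1$ on an interval, where $r=b_2/b_1$ is not
constant, and $Q_{\sigma_2}=r(t)Q_{\sigma_1}$. So $Q$ is constant and the level
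curve contains straight segments, a contradiction. Hence $g_t$ is invertible
except at isolated~$t$. By (\ref{e:inv}), the affine vector fields
$\dot g_t\circ g_t^{-1}$ annihilate $z$. They are not all zero, since
$\dot g_t(0)=U_t$.

Let $X=X_1\partial_u+X_2\partial_w$ be a nonzero affine field with $Xz=0$. Its
components are linearly independent, for otherwise the level curves would be
straight. They are therefore coprime polynomials, and $X$ has at most one zero.
Any other affine field annihilating $z$ is pointwise parallel to $X$, and by
coprimality it is a constant multiple of~$X$. Thus
$\dot g_t=m(x,t)\,X\circ g_t$. No $g_t$ is a constant map, because $Q$ is not
constant. So $X\circ g_t\ne0$ and $m$ is analytic for all $t\in J'$. Fixing
$t_0$ with $g_{t_0}$ invertible, we obtain
\begin{equation}
g_t=\exp(\theta X)\circ g_{t_0},\qquad\theta=\theta(x,t),\quad\theta(x,t_0)=0.
\label{e:flow}
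\end{equation}

\emph{The function $\theta$ does not depend on $x$.} Let $A$ be the linear part of
$X$, and put $U_0(x)=U(x,t_0)$. By (\ref{e:flow}),
$U_x=e^{\theta A}[U_0'+\theta_xX(U_0)]$. The first part of (\ref{e:inv}) gives
$dz(g_t(\sigma))e^{\theta A}=dz(g_{t_0}(\sigma))$. The second part then gives
$$
\theta_x\,dz(g_{t_0}(\sigma))\,X(U_0)=0\qquad\text{for all small }\sigma.
$$
Here $X(U_0)\ne0$, and $z$ is not invariant along any fixed direction. Hence
$\theta=\theta(t)$.

\emph{The field $X$ is of the type considered in Section~3.} By definition, the
second component of $g_t$ is the first component of $g_{t-\tau}$ for $t\in J''$.
By (\ref{e:flow}), the coordinate functions on the plane therefore satisfy
$$
w=u\circ\exp(-\delta X),\qquad\delta=\theta(t)-\theta(t-\tau).
$$
Clearly $\delta\ne0$. It is constant, since otherwise differentiation would give
$X_1=0$. Rescale $X$ and $\theta$ so that $\delta=\tau$. The orbits of $X$ then
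have the form $(Y(\theta),Y(\theta-\tau))$. By the Cayley--Hamilton theorem, all
these $Y$ satisfy one equation (\ref{e:ode}), with $\alpha=-\operatorname{tr}A$ and
$\beta=\det A$. The map from initial points to $\cP$ is affine and injective, so
it is bijective. If $\beta=\gamma=0$, then $Y'+\alpha Y$ would be a nonconstant
affine first integral and the orbits would be straight. Thus
$(\beta,\gamma)\ne(0,0)$.

\emph{The functions $F_j$ satisfy (\ref{e:XF}).} By (\ref{e:flow}), all $y(x)$ lie
in the fixed affine plane $\{Y\circ\theta:Y\in\cP\}$, whose direction
$\Pi=\{Y\circ\theta:Y\in\cP_0\}$ is spanned by $b_1,b_2$. If a linear form $\ell$
vanishes on $\Pi$, then $\ell(v)\in\cI$, and so $\ell(b_j)=D_j\ell(v)\in\cI$. Hence
all functions in (\ref{e:b}) lie in $\Pi$. This is a set of standard relations
on $y$, and by (\ref{e:ext}) they hold on an open part of the plane.

On a short interval where $\theta'\ne0$, write $\theta'=\mu(\theta)$. We have shown
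that, for all $Y$ in an open subset of $\cP$,
\begin{equation}
\mu(\theta)Y'(\theta)-F_0\bigl(Y(\theta),Y(\theta-\tau)\bigr)\in\cP_0,\qquad
F_j\bigl(Y(\theta),Y(\theta-\tau)\bigr)\in\cP_0\quad(j\ge1).
\label{e:P0}
\end{equation}
Apply the first relation to $Y(\cdot+\varepsilon)$, shift $\theta$ back by
$\varepsilon$, and differentiate in $\varepsilon$. This gives $\mu'Y'\in\cP_0$.
The functions $Y'$ span $\cP_0$, because $X_1$ and $X_2$ are independent. So
multiplication by $\mu'$ maps $\cP_0$ into itself. It has a complex eigenvector,
whence $\mu'$ is a constant~$c$.

Now $\theta''=c\theta'$ on $J'$, while $\theta(t)-\theta(t-\tau)=\tau$. Therefore
$c=0$ and $\theta=t-t_0$. It follows from (\ref{e:P0}) that every $F_j$, including
$F_0$, satisfies (\ref{e:XF}). Also $u(x,\cdot)\in\cP$, for all $x$ by
analyticity. This is case~(ii).

\Step 4. \emph{Straight level curves.}
Now $u-a(x)w=\rho(x)$ with $a(x)\ne0$. By (\ref{e:inv}), $dz(U)B_j$ does not depend
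on $t$. So some nonzero combination of $B_1$ and $B_2$ is tangent to the level
line for all~$t$. The corresponding $b\in E$ satisfies $b(t)=a(x)b(t-\tau)$.
Eigenfunctions of the shift with distinct eigenvalues are linearly independent,
and $\dim E<\infty$. Hence $a$ is constant and $(a\partial_u+\partial_w)z=0$. It
remains to show that the $F_j$ are affine on each level line.

For each $e\in E$, the function $e(t)-ae(t-\tau)$ is constant. Let $E_0\subset E$
be the subspace where this constant is zero. By (\ref{e:b}), the expressions
$$
\nu_j=F_j(u,w)-aF_j\bigl(w,(w-\rho)/a\bigr),\qquad j=0,\dots,s,
$$
do not depend on $t\in J''$. So they are standard functions of $\rho$. Put
$$
\eta=u-\frac{\rho}{1-a},\quad G_j=F_j-\frac{\nu_j}{1-a}\quad(a\ne1);\qquad
\eta=u,\quad G_j=F_j\quad(a=1),
$$
and regard $G_j$ as a function of $(\eta,\rho)$ on a small rectangle. For $a\ne1$,
both $\eta$ and $G_j$ satisfy $e(t)=ae(t-\tau)$ on the solution. With $H_0=1$, we
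have
$$
k\rho''=-\sum_{j=0}^sH_j\nu_j(\rho),\qquad
k\eta_{xx}=\eta_t-\sum_{j=0}^sH_jG_j(\eta,\rho).
$$

Take a sufficiently large finite set of nodes $t_i$ in a short interval
$T\subset J''$; further nodes may be added at will. Put $\eta_i=\eta(x,t_i)$ and
$v_i=\eta_i'$. Then $\eta_t(x,t_i)$ is a linear function $\Lambda_i$ of the
$\eta_l$. Writing $\widehat K=\sum_iK(\eta_i,\rho)\partial_{v_i}$, we obtain a
system (\ref{e:sys}) with
\begin{equation}
\begin{aligned}
D_0&=\rho'\partial_\rho+\sum_iv_i\partial_{\eta_i}
+k^{-1}\Bigl(\sum_i\Lambda_i\partial_{v_i}-\nu_0\partial_{\rho'}-\widehat G_0\Bigr),\\
D_j&=-k^{-1}\bigl(\nu_j\partial_{\rho'}+\widehat G_j\bigr),\qquad j\ge1.
\end{aligned}
\label{e:D}
\end{equation}
Let $\cK$ be the space of standard functions $K$ on the rectangle such that
$\widehat K\in\fg$ for every such set of nodes. It has three properties.

(a)\enspace $\cK\ne0$. It contains $G_1$ if $\nu_1\equiv0$, and
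$\nu_2G_1-\nu_1G_2$ otherwise.

(b)\enspace If $K,L\in\cK$, then $(KL)_\eta\in\cK$, because
$[\widehat L,[D_0,\widehat K]]=\widehat{(KL)_\eta}$.

(c)\enspace If $K\in\cK$, then $K(\eta(x,\cdot),\rho(x))$ coincides on $T$ with an
element of $E_0$. Indeed, $(\rho',v_i)$ is the coordinate vector of an element of
$E$. Applying $\widehat K$ to the linear equations that express this, we see that
the same is true of $(0,K(\eta_i,\rho))$.

\emph{Every $K\in\cK$ is affine in $\eta$.} Fix $\rho$. By (b) and (c), the
functions $K(\cdot,\rho)$ form a finite-dimensional space closed under
$(K,L)\mapsto(KL)'$. If its dimension is one, then $(K^2)'=cK$ and $K$ is affine.
If its dimension is larger, fix $\eta_0$ and choose $K\ne0$ with the highest order
$n\ge1$ of vanishing at $\eta_0$. Since $(K^2)'$ vanishes to order $2n-1$, we get
$n=1$. The elements vanishing at $\eta_0$ are then the multiples of $K$, so the
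dimension is two and $(K^2)'=cK$. Thus $K$ is proportional to $\eta-\eta_0$. As
$\eta_0$ was arbitrary, the space is spanned by $1$ and~$\eta$.

Write a nonzero element of $\cK$ as $c_1(\rho)\eta+c_0(\rho)$. Property (c) gives
$c_0=0$ if $a\ne1$, and $c_1=0$ if $a=1$. After shrinking the rectangle and
dividing, we have $\eta\in\cK$ in the first case and $1\in\cK$ in the second.

\emph{Let $a=1$.} Then $S=[\widehat1,D_0]=\sum_i\partial_{\eta_i}\in\fg$, and
computing $[S,[S,D_j]]$ shows that $\partial_\eta^2G_j\in\cK$ for all $j\ge0$. So
$G_j$ is a polynomial in $\eta$. It satisfies
$G_j(\eta,\rho)-G_j(\eta-\rho,\rho)=\nu_j(\rho)$ with $\rho\not\equiv0$, and is
therefore affine.

\emph{Let $a\ne1$.} Then
$S=[\widehat\eta,D_0]=\sum_i(\eta_i\partial_{\eta_i}-v_i\partial_{v_i})\in\fg$.
Apart from the $\widehat G_j$, every term in (\ref{e:D}) is an eigenvector of
$\operatorname{ad}S$ with eigenvalue $0$ or $\pm2$. Moreover,
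$[S,\widehat K]=\widehat{\mathcal LK}$, where $\mathcal L=\eta\partial_\eta+1$.
Applying $\operatorname{ad}S\,((\operatorname{ad}S)^2-4)$ to $D_j$, we find that
$\mathcal L(\mathcal L^2-4)G_j\in\cK$. This function is affine, so for fixed $\rho$
$$
G_j=c_0+c_1\eta+c_2\eta\ln|\eta|+c_3\eta^{-1}+c_4\eta^{-3}.
$$
On the solution, $G_j$ is analytic in $t\in J'$, and the formula persists as long
as $\eta\ne0$. If $\eta(x,\cdot)$ has a zero in $J'$, analyticity forces
$c_2=c_3=c_4=0$. If it has none, then $a>0$, and the relation $G_j(t)=aG_j(t-\tau)$
reads
$$
c_0(1-a)+c_2\eta\ln a+c_3(1-a^2)\eta^{-1}+c_4(1-a^4)\eta^{-3}=0.
$$
The conclusion is the same.

In both cases $(a\partial_u+\partial_w)^2F_j=0$. The solution thus satisfies
$u_t=ku_{xx}+f(x)u+h(x)$ for some $f,h$, so the finite-dimensional space
$E+\R$ is invariant under $\partial_t$. This space is annihilated by
$\partial_t(1-ae^{-\tau\partial_t})$. All zeros of $\lambda(1-ae^{-\tau\lambda})$
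are simple, except for a double zero at $\lambda=0$ when $a=1$. This gives
(\ref{e:lin}) and completes case~(i).
\end{proof}

\begin{remark}
Steps 2 and 4 treat the arbitrary functions as controls. The double commutator in
(b) is the symmetric product of geometric control theory~\cite{lm}.
\end{remark}

\begin{remark}
In both cases of Theorem~\ref{t:class}, the restrictions of the $F_j$ to a level
curve span a space of dimension at most two. Thus three independent arbitrary
functions cannot occur. Also, a nondegenerate quadratic form can serve as $z$
exactly when it is proportional to $u^2+cuw+w^2$ with $c<2$, $c\ne-2$. Indeed, a
field $X$ annihilating such a form is linear and traceless, which leaves
Equation~1 with $ab=1$ and item~3.2. For instance, $uw$, $u^2-w^2$, and $u^2+2w^2$
are impossible.
\end{remark}

For the original class (\ref{e:pz}), resonant solutions with nonconstant $z$ can be
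ruled out as well.

\begin{cor}\label{c:pz}
Let $z$ have no critical points in $\Omega$, and let $(f,g,h)$ be generic. If
(\ref{e:pz}) has a proper solution on which $z$ is not constant, then case
{\rm(i)} of Theorem~\ref{t:class} holds.
\end{cor}

\begin{proof}
By Theorem~\ref{t:nec}, $z$ depends on both $u$ and $w$, so $f$ and $h$ enter
independently. Case (ii) is impossible, because $1,u,w$ are linearly independent
on a curved orbit. It remains to exclude $z(U)=q(t)$ with $q$ nonconstant and
$\tau$-periodic.

In that case $\widetilde w=u(x,t-2\tau)$ is determined by
$z(w,\widetilde w)=z(u,w)$. So $(u,w)\in V\times V$ satisfies a system
(\ref{e:sys}) in $t$. Apply Lemma~\ref{l:split} to $\Delta z(u,w)$. The fields
multiplying $f$ and $h$ show that $m_1=uz_u+wz_w$ and $m_2=z_u+z_w$ depend on $t$
only. They are not both identically zero, since $z$ is not constant. The vector
$(m_2u-m_1,\,m_2w-m_1)$ is annihilated by $dz$, so it is parallel to $U_x$. Hence
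$U(\cdot,t)$ moves on a straight line, and all level curves are straight. It
follows that $dz(U)U_{xx}=0$ and
$$
q'=z_uF(u,w)+z_wF(w,\widetilde w),
$$
where $F$ is the whole source term.

Let $t_0\in J''$ be a maximum point of $q$, and fix $x_0$. In small discs about
$U(x_0,t_0)$ and $U(x_0,t_0-\tau)$, each level set of $z$ is a single segment. For
$t\ne t_0$ near $t_0$, none of $u,w,\widetilde w$ is constant in $x$. Thus $w$ and
$\widetilde w$ are affine functions of $u$, with coefficients determined by $q$.
For fixed $q$, the right-hand side above is then an analytic function of $u$ on an
interval. It is constant, since $q'$ does not depend on $x$. So $q'$ is a function
of $q$ for these $t$. But $q$ takes equal values on the two sides of $t_0$, with
derivatives of opposite signs, a contradiction.
\end{proof}

\section{Equations with one arbitrary function}

For $s=1$ the argument $z$ can itself contain free functions.

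\Equation 6. Given functions $\xi$ and $\chi$, define $z(u,w)$ and $\theta(u,w)$ by
\begin{equation}
u=z\xi(\theta)+\chi(\theta),\qquad w=z\xi(\theta-\tau)+\chi(\theta-\tau),
\label{e:ruled}
\end{equation}
in a region where this change of variables is invertible. The equation
$$
u_t=ku_{xx}+z\xi'(\theta)+\chi'(\theta)+\xi(\theta)H(z)
$$
has the solutions
$$
u=\varphi(x)\xi(t)+\chi(t),\qquad k\varphi''+H(\varphi)=0,
$$
because $z=\varphi(x)$ and $\theta=t$ on them. They are expressed by quadratures.

For example, take $\xi=1$ and $\chi=\theta^3$ with $\theta>\tau/2$. The solution
$u=\varphi(x)+t^3$ has neither the form (\ref{e:ans}) nor the form (\ref{e:lin}).
So Theorem~\ref{t:class} does need two arbitrary functions. The next theorem shows
that Equation~6 supplies all the remaining arguments and multipliers.

\begin{thm}\label{t:one}
Let $s=1$, let $H_1$ be generic, and let (\ref{e:main}) have a proper solution with
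$z=p(x)\not\equiv\text{\rm const}$. Then either the conclusion of
Theorem~\ref{t:class} holds, or, on an open subset of $\Omega$ and after a change
of argument $z\mapsto\zeta(z)$, the function $z$ is given by (\ref{e:ruled}) and
$F_1=\mu(z)\xi(\theta)$ for some analytic $\xi,\chi,\mu$.
\end{thm}

\begin{proof}
Use the notation of Step~2, and define $b_2=db_1(y)\,b_1$. Then
$D_2=b_2\cdot\partial_v=\frac12[D_1,[D_0,D_1]]$ lies in $\fg$. Fields in $\fg$ act on
functions modulo $\cI$, so on the trajectory this commutator may equally be
computed from (\ref{e:D}). There it has the same form as $D_1$. Hence, if $b_1$ and
$b_2$ are independent at some point of the trajectory, Steps 2--4 apply without
change.

Otherwise the components of $b_1\wedge b_2$ lie in $\cI$. If $R(y)\in\cI$, then
$dR\,b_1=D_1D_0R\in\cI$. By iteration, $R$ vanishes on the integral curve of $b_1$
through $y(x)$. On this curve the acceleration $b_2$ is thus parallel to the
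velocity $b_1\ne0$. So the curve is a segment $\chi+\sigma\xi$, where $\chi=y(x)$
and $\xi=b_1(y(x))$. The constraint and (\ref{e:b}) hold on this segment. At the
point $(u,w)=(\sigma\xi(t)+\chi(t),\ \sigma\xi(t-\tau)+\chi(t-\tau))$, they give
$$
z=Q(\sigma),\qquad F_1=\mu(\sigma)\xi(t).
$$

If $Q'(0)\ne0$ for some $x$, then $(\sigma,t)$ are local coordinates where
$U_t\ne0$, and the second alternative holds. If $Q'(0)=0$ for all $x$, then
$dz(U)B_1\in\cI$. This function vanishes on the segment, so $Q$ is constant. The
level curves are then straight and $B_1$ is tangent to them. Step~4 applies with
$\nu_1=0$ and does not need $b_2$.
\end{proof}

\begin{remark}
In the second alternative, $F_0$ is not determined by $z$ and $F_1$. For $\chi=0$
one may add $-kC^2z^{-3}\xi''(\theta)$ to the source in Equation~6. The solutions
become $u=\varphi(x)\xi\bigl(t+C\int\varphi^{-2}dx\bigr)$, with the same equation
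for $\varphi$. They have the form (\ref{e:gs}) when $\xi$ is an exponential
polynomial.
\end{remark}

\begin{remark}
For $s=1$ and a nonresonant constraint of the second kind, (\ref{e:second}) shows
that $z_uF_1$ must locally be a function of $z$. This accounts for the multipliers
in the terms $uf(w/u)$ and $f(u-w)$ of~\cite{pz13}.
\end{remark}

\section{Equations of higher order and variable delay}

Consider the equations
\begin{equation}
\mathrm L[u]=\mathrm M[u]+F(u,w),\qquad
\mathrm L=\sum_{i=1}^nc_i\partial_t^i,\qquad
\mathrm M=\sum_{i=1}^ma_i(x)\partial_x^i,
\label{e:LM}
\end{equation}
with constant $c_i$. They include the delay Klein--Gordon equation.

Under conditions (\ref{e:XF}), the substitution (\ref{e:ans}) again gives two
ordinary differential equations, since $\mathrm L[u]$ and $\mathrm M[u]$ lie in
$\cP_0$. So all five source terms of Section~3 can be used in (\ref{e:LM}). For
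Equation~3, for instance, the determining equation becomes
$$
\mathrm M[\Phi]+\Bigl(f+ge^{-\lambda\tau}-\sum_{i=1}^nc_i\lambda^i\Bigr)\Phi=0.
$$

Theorem~\ref{t:nec} also holds for (\ref{e:LM}) with the source term of
(\ref{e:main}), even when the delay is an analytic function $\tau(t)$. In its
proof one replaces $\varphi_n''$, $\psi_n'$, and $\psi_n(t_l-\tau)$ by
$\mathrm M[\varphi_n]$, $\mathrm L[\psi_n]$, and $\psi_n(t_l-\tau(t_l))$. The count
of variables does not increase.

\section{Brief conclusions}

For proper analytic solutions of (\ref{e:main}) with generic arbitrary functions,
we have shown the following.

(i)\enspace Every generalized separable solution obeys a functional constraint, so
the method of \cite{pz13} loses no such solution by imposing one.

(ii)\enspace With two or more independent arbitrary functions, nonresonant
solutions exist only for $z=u-aw$ and for Equations 1--5. All of them are given by
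(\ref{e:lin}) and (\ref{e:ans}).

(iii)\enspace With one arbitrary function and a constraint of the first kind, the
only further arguments and multipliers are those of Equation~6.

Two questions are left open. Resonant solutions with nonconstant $z$ have been
excluded only in the setting of Corollary~\ref{c:pz}. For one arbitrary function,
we have not listed all admissible terms $F_0$ or all constraints of the second
kind.

\end{document}
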